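\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\BOm}{\mathbf{\Omega}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
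\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\BS}{{\mathbb{S}^2}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\QI}{\mathbb{Q}_{\nn}^{\mathrm{in}}}
\newcommand{\QO}{\mathbb{Q}_{\nn}^{\mathrm{out}}}
\newcommand{\QP}{\mathbb{Q}_{phy}}
\newcommand{\QPd}{\mathbb{Q}_{phy,\delta}}
\newcommand{\Pin}{\mathcal{P}^{\mathrm{in}}}
\newcommand{\Pout}{\mathcal{P}^{\mathrm{out}}}

\begin{document}

\title[A short proof of the small Deborah limit]
{A short proof of the small Deborah limit for a molecule-based $Q$-tensor system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Zhang proved that the $Q$-tensor system obtained from the Doi--Onsager theory by the Bingham closure is locally well-posed, and that it converges to the Ericksen--Leslie system as the Deborah number tends to zero. We give a short, self-contained proof of both theorems. It contains a single energy estimate, made for a linear system at the lowest level of regularity. Covariant differentiation carries this estimate to higher Sobolev norms, uniformly in the Deborah number. The local solution, the terms of the Hilbert expansion and the remainder are all constructed from it. The proof needs less regularity of the limit and gives a stronger bound for the remainder.
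\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nematic liquid crystal, rod-like molecules flow as in a liquid but tend to point in a common direction \cite{DG}. The local order can be recorded by a probability density on the sphere, by its second moment $Q$, or by a unit vector $\nn$. These choices lead to the Doi--Onsager, $Q$-tensor and Ericksen--Leslie theories. This paper concerns the passage from the second description to the third when the molecular relaxation is fast.

\medskip
{\bf Notations and conventions.}
Repeated indices are summed, and $a_{,i}=\pa_ia$. Let $\BQ$ be the space of symmetric traceless $3\times3$ matrices, with the product $A:B=A_{ij}B_{ij}$. Its convex subsets $\QP$ and $\QPd$ consist of the matrices with eigenvalues in $(-\frac13,\frac23)$ and in $[-\frac13+\delta,\frac23-\delta]$, respectively. Juxtaposition of vectors denotes their tensor product. We set
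\[
(\nabla\vv)_{ij}=\pa_iv_j,\quad (\nabla\cdot\sigma)_j=\pa_i\sigma_{ij},\quad
\DD=\tfrac12\big((\nabla\vv)^T+\nabla\vv\big),\quad \BOm=\tfrac12\big((\nabla\vv)^T-\nabla\vv\big).
\]
Sobolev spaces are taken on $\mathbb{R}^3$ and have integer order. The norm and the inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We abbreviate $C([0,T];H^s)$ and $L^2(0,T;H^s)$ to $CH^s$ and $L^2H^s$. Velocity fields are always divergence free, $H^s_\sigma$ is the space of such fields in $H^s$, and the pressure is eliminated by the Leray projection $\BP$. Given the Reynolds number $Re>0$ and a constant $\gamma\in(0,1)$, we write
\[
\nu=\frac{\gamma}{Re},\qquad \beta=\frac{1-\gamma}{Re}.
\]

\subsection{The Ericksen--Leslie system}
The equations of Ericksen \cite{Er} and Leslie \cite{Les} for a velocity $\vv$ and a director $\nn\in\BS$ are, in dimensionless form,
\begin{align}
&\pa_t\vv+\vv\cdot\nabla\vv=-\nabla p+\nu\Delta\vv+\beta\nabla\cdot(\sigma^L+\sigma^E),\qquad\nabla\cdot\vv=0,\label{EL-v}\\
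&\nn\times(\hh-\gamma_1\NN-\gamma_2\DD\cdot\nn)=0.\label{EL-n}
\end{align}
Here $\NN=\pa_t\nn+\vv\cdot\nabla\nn-\BOm\cdot\nn$, and the Leslie stress is
\[
\sigma^L=\alpha_1(\nn\nn:\DD)\nn\nn+\alpha_2\nn\NN+\alpha_3\NN\nn+\alpha_4\DD+\alpha_5\nn\nn\cdot\DD+\alpha_6\DD\cdot\nn\nn .
\]
The molecular field $\hh=-\delta E_F/\delta\nn$ and the Ericksen stress $\sigma^E_{ij}=-\frac{\pa E_F}{\pa n_{k,i}}n_{k,j}$ come from the Oseen--Frank density
\begin{align*}
E_F={}&\frac{k_1}2(\nabla\cdot\nn)^2+\frac{k_2}2\big(\nn\cdot(\nabla\times\nn)\big)^2+\frac{k_3}2|\nn\times(\nabla\times\nn)|^2\\
&+\frac{k_2+k_4}2\big(\mathrm{tr}(\nabla\nn)^2-(\nabla\cdot\nn)^2\big).
\end{align*}

\subsection{The molecule-based $Q$-tensor system}
For each $Q\in\QP$ there is exactly one $B_Q\in\BQ$ such that the probability density $f_Q$ proportional to $e^{B_Q:\mm\mm}$ on $\BS$ satisfies $\int_\BS(\mm\mm-\frac13\II)f_Q\ud\mm=Q$; see Lemma \ref{lem:bingham}. The Bingham closure computes the higher moments from this density. For $A\in\mathbb{R}^{3\times3}$, put
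\begin{gather*}
M^{(4)}_Q=\int_\BS\mm\mm\mm\mm\, f_Q\ud\mm,\qquad \CM_QA=\tfrac13A+Q\cdot A-M^{(4)}_Q:A,\\
\CJ_QA=\tfrac12\big(\CM_QA+(\CM_QA)^T\big).
\end{gather*}
The gradient of the bulk energy and the elastic energy density are
\[
g(Q)=B_Q-\alpha Q,\qquad
F_e(\nabla Q)=\tfrac12L_1|\nabla Q|^2+\tfrac12L_2\big(Q_{ik,i}Q_{jk,j}+Q_{jk,i}Q_{ik,j}\big).
\]
The variational derivative $\CL Q$ of $\int F_e$ in $\BQ$ is the traceless part of the matrix $-L_1\Delta Q_{ij}-L_2(Q_{ik,jk}+Q_{jk,ik})$. The distortion stress is $\sigma^d_{ij}=-\frac{\pa F_e}{\pa Q_{kl,i}}Q_{kl,j}$. We assume $L_1>0$ and $L_1+2L_2>0$. The symbol of $\CL$ is then symmetric and satisfies
\begin{equation}\label{symbol}
\widehat\CL(\xi)Q:Q=L_1|\xi|^2|Q|^2+2L_2|Q\cdot\xi|^2\ge\min\{L_1,L_1+2L_2\}\,|\xi|^2|Q|^2 .
\end{equation}

The model was derived in \cite{HLWZZ}. In the form studied in \cite{LWZ}, with Deborah number $\ve$, it reads
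\begin{align}
\pa_tQ+\vv\cdot\nabla Q&=2\CJ_Q(\nabla\vv-2\mu),\label{Q-1}\\
\pa_t\vv+\vv\cdot\nabla\vv&=-\nabla p+\nu\Delta\vv+\beta\nabla\cdot\big(\tfrac12M^{(4)}_Q:\DD+2\CM_Q\mu+\sigma^d\big),\label{Q-2}\\
\mu&=\CL Q+\ve^{-1}g(Q),\qquad \nabla\cdot\vv=0.\label{Q-3}
\end{align}
Since $\CM_Q\II=0$, removing the trace in the definition of $\CL$ does not change the system. We call a solution on $[0,T]$ \emph{strong} if $Q$ takes values in some $\QPd$ with $\delta>0$, and
\[
Q-Q(0)\in CL^2,\qquad \nabla Q,\ \vv\in CH^2,\qquad \mu\in CH^1 .
\]

To describe the nematic equilibria, let $\BE$ be the mean for the probability density proportional to $e^{\eta z^2}$ on $[-1,1]$. Define
\[
\phi(\eta)=\BE[z^2-z^4],\qquad S_2=\tfrac12\BE[3z^2-1],\qquad S_4=\tfrac18\BE[35z^4-30z^2+3],
\]
and $\alpha^*=1/\max\phi$. As in \cite{LWZ}, we fix $\alpha>\alpha^*$ and take $\eta$ to be the largest root of $\alpha\phi(\eta)=1$. We shall see in Section 2 that $g$ vanishes at $Q_0=S_2(\nn\nn-\frac13\II)$ for every $\nn\in\BS$, that $\CJ_\nn=\CJ_{Q_0}$ is invertible on $\BQ$, and that the kernel of $\CH_\nn=g'(Q_0)$ is
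\[
\QI=\{\nn\ww+\ww\nn:\ \ww\cdot\nn=0\}.
\]
Let $\QO$ be the orthogonal complement of $\QI$ in $\BQ$. The orthogonal projections onto these two spaces are $\Pin$ and $\Pout$.

\subsection{Earlier work and main results}
The small Deborah limit of the Doi--Onsager equation was computed formally by Kuzuu--Doi \cite{KD} and E--Zhang \cite{EZ}. Wang--Zhang--Zhang justified it in \cite{WZZ1} and treated the Beris--Edwards system in \cite{WZZ2}. Li--Wang--Zhang \cite{LWZ} proved the corresponding result for \eqref{Q-1}--\eqref{Q-3}. The same method has since been applied to the Qian--Sheng model \cite{LW} and to a two-tensor model of biaxial nematics \cite{LX}. For related equations, convergence without an expansion is proved in \cite{LiuW,XZ,FHM}.

The argument of \cite{LWZ} uses separate energy estimates for the local solution, for the terms of the Hilbert expansion and for the remainder. The remainder is estimated at three levels of differentiation, each with its own power of $\ve$, and a continuation argument ends the proof. Our purpose is to show that one linear estimate is enough.

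The first result is \cite[Theorem 1.1]{LWZ}.

\begin{theorem}\label{thm:local}
Let $\ve>0$, $s\ge2$, $\nn^*\in\BS$ and $Q^*=S_2(\nn^*\nn^*-\frac13\II)$. Suppose that $\vv_I\in H^s_\sigma$, that $Q_I-Q^*\in H^{s+1}$, and that $Q_I$ takes values in $\QPd$ with $\delta>0$. Then, for some $T>0$, the system \eqref{Q-1}--\eqref{Q-3} has a unique strong solution on $[0,T]$ with data $(Q_I,\vv_I)$. It satisfies
\[
Q-Q^*\in CH^{s+1},\qquad \vv\in CH^s\cap L^2H^{s+1},
\]
and $Q$ takes values in $\BQ_{phy,\delta/2}$.
\end{theorem}

In \cite{LWZ} this is stated with a Deborah number $De$ independent of $\ve$. That case follows on replacing $(\ve,L_1,L_2)$ by $(De,\ve L_1/De,\ve L_2/De)$.

The coefficients of the limit system are
\begin{equation}\label{coeff}
\begin{gathered}
\zeta=\frac13+\frac2{3S_2}-\frac2{S_2\alpha},\qquad\gamma_1=\frac{S_2}\zeta,\qquad\gamma_2=-S_2,\\
\alpha_1=-\frac{S_4}2,\qquad\alpha_2=-\frac{S_2}2\Big(1+\frac1\zeta\Big),\qquad\alpha_3=-\frac{S_2}2\Big(1-\frac1\zeta\Big),\\
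\alpha_4=\frac4{15}-\frac{5S_2}{21}-\frac{S_4}{35},\qquad\alpha_5=\frac{S_4+6S_2}7,\qquad\alpha_6=\frac{S_4-S_2}7,\\
k_1=k_3=2(L_1+L_2)S_2^2,\qquad k_2=2L_1S_2^2,\qquad k_4=L_2S_2^2 .
\end{gathered}
\end{equation}
The remainder is measured in \cite{LWZ} by the functional
\[
\Ef(Q,\vv)=\tfrac12\langle\CJ_\nn^{-1}Q,Q\rangle+\mathfrak e(Q,\vv)+\ve^2\sum_{i=1}^3\mathfrak e(\pa_iQ,\pa_i\vv)+\ve^4\mathfrak e(\Delta Q,\Delta\vv),
\]
where $\mathfrak e(Q,\vv)=\frac12\|\vv\|^2+\frac\beta2\langle\ve^{-1}\CH_\nn Q+\CL Q,Q\rangle$. The main result is the following.

\begin{theorem}\label{thm:limit}
Let $(\nn,\vv_0)$ solve \eqref{EL-v}--\eqref{EL-n} on $[0,T]$ with the coefficients \eqref{coeff}, and let $\vv_0,\nabla\nn\in CH^k$ for some $k\ge11$. Put $Q_0=S_2(\nn\nn-\frac13\II)$. Let $(Q_1,Q_2,Q_3,\vv_1,\vv_2)$ be any family of correctors of the Hilbert expansion, as defined in Section \ref{sec:hilbert}; such families exist by Proposition \ref{prop:correctors}. Write
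\[
\widetilde Q=\sum_{j=0}^3\ve^jQ_j,\qquad\tilde\vv=\sum_{j=0}^2\ve^j\vv_j .
\]
For every $E_0>0$ there are $\ve_0,E_1>0$ with the following property. Suppose that $0<\ve<\ve_0$ and that
\begin{gather}
Q^\ve_I=\widetilde Q(0)+\ve^3Q^\ve_{I,R},\qquad\vv^\ve_I=\tilde\vv(0)+\ve^3\vv^\ve_{I,R},\nonumber\\
\|\vv^\ve_{I,R}\|_{H^2}+\|Q^\ve_{I,R}\|_{H^3}+\ve^{-1}\|\Pout Q^\ve_{I,R}\|\le E_0.\label{data}
\end{gather}
Then \eqref{Q-1}--\eqref{Q-3} has a unique strong solution on $[0,T]$ with data $(Q^\ve_I,\vv^\ve_I)$. It has the form $Q^\ve=\widetilde Q+\ve^3Q_R$, $\vv^\ve=\tilde\vv+\ve^3\vv_R$, where
\begin{equation}\label{bound-old}
\Ef(Q_R(t),\vv_R(t))\le E_1\qquad\text{for }0\le t\le T.
\end{equation}
Moreover, on $[0,T]$,
\begin{equation}\label{bound-new}
\|Q_R\|_{H^2}+\|\vv_R\|_{H^1}+\ve^{-\frac12}\|\Pout Q_R\|_{H^1}+\ve^{\frac16}\big(\|Q_R\|_{H^3}+\|\vv_R\|_{H^2}\big)\le E_1 .
\end{equation}
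\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{LWZ} is this statement for $k\ge20$, without \eqref{bound-new}. The bound \eqref{bound-old} controls $(Q_R,\vv_R)$ in $H^2\times H^1$ by $C\ve^{-1}$ and in $H^3\times H^2$ by $C\ve^{-2}$. In \eqref{bound-new} these bounds become $C$ and $C\ve^{-1/6}$.
\end{remark}

\begin{remark}
We normalize the statement as in the derivation in \cite[Sections 4 and 5]{LWZ}. The term $\nu\Delta\vv$ and the factor $\beta$ in \eqref{EL-v} belong to the leading-order system there, although they are not displayed in the introduction of that paper. The same derivation fixes the sign of $\BOm$, the order of the indices in $\sigma^E$, the factor $\frac13$ in $Q_0$ and the formula for $\Pout$. It contains no term $\vv_3$.
\end{remark}

The proof rests on three observations.

(a) If the chemical potential $\mu$ is kept as an unknown, then $\ve$ occurs only in the pointwise term $\ve^{-1}g(Q)$. The rest of the system is a smooth map between two fixed Banach spaces. Taylor's formula therefore replaces all explicit expansions of the Bingham moments.

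(b) The linearization of the singular term is $\ve^{-1}\CH_\nn$. It does not commute with $\pa_i$, but it commutes with the derivative taken in a frame that turns with $\nn$. The basic energy estimate thus implies the higher ones, with no loss in $\ve$. The remainder is then given on all of $[0,T]$ by a contraction.

(c) The constrained linear systems for the correctors are the limits as $\ve\to0$ of linear systems of the same type. The uniform estimate solves them by weak compactness.

Several ingredients are known. The basic energy, and the fact that the term containing $\pa_t\CH_\nn$ can be absorbed by the dissipation, come from \cite{WZZ1,WZZ2,LWZ}. Li--Xu \cite{LX} handle that term by an eigendecomposition. The derivative in (b) is Kato's adiabatic connection \cite{Kato}. The closest device that we know in this subject is due to Feng--Hong--Mei \cite{FHM}, who rotate $Q$ to block diagonal form to obtain uniform higher estimates for the corotational Beris--Edwards system. Observation (c) is an instance of the penalty method \cite{Temam}, and solving for the remainder of a truncated Hilbert expansion by linear estimates is the strategy of Caflisch \cite{Caf}. The algebraic facts in Section 2 and in Proposition \ref{prop:EL} are also known; we give their sources and prove them. Only textbook facts about Sobolev spaces and linear operators are used without proof.

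The paper is arranged as follows. Section 2 contains the algebra of the Bingham closure. Section 3 proves the linear estimate and deduces Theorem \ref{thm:local}. Section 4 constructs the Hilbert expansion and proves Theorem \ref{thm:limit}. The Appendix records the product and composition estimates, which we use without further comment.

\section{The Bingham map and the nematic critical points}

\subsection{The Bingham map}
The next two lemmas go back to \cite{BM} and \cite{HLWZZ}, respectively.

\begin{lemma}\label{lem:bingham}
Let $\omega(B)=\ln\int_\BS e^{B:\mm\mm}\ud\mm$ for $B\in\BQ$. Then $\nabla\omega$ is a smooth diffeomorphism of $\BQ$ onto $\QP$, with inverse $Q\mapsto B_Q$. In particular, $g$, $M^{(4)}_Q$, $\CM_Q$ and $\CJ_Q$ are smooth functions of $Q\in\QP$.
\end{lemma}

\begin{proof}
For the density proportional to $e^{B:\mm\mm}$, the gradient $\nabla\omega(B)$ is the mean of $\mm\mm-\frac13\II$, so it lies in $\QP$. The number $\nabla^2\omega(B)E:E$ is the variance of $E:\mm\mm$, which is positive for $E\in\BQ\setminus\{0\}$. Hence $\nabla\omega$ is an injective local diffeomorphism.

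Let $Q\in\QPd$, and let $b\ge|B|/\sqrt6$ be the largest eigenvalue of $B$. Then
\[
b-B:Q=(b\II-B):(Q+\tfrac13\II)\ge3\delta b.
\]
Also $B:\mm\mm\ge(1-\delta)b$ on a spherical cap whose area $c_\delta$ depends only on $\delta$. Thus $\omega(B)-B:Q\ge2\delta b+\ln c_\delta$. The left side therefore has a minimum point, and there $\nabla\omega(B)=Q$.
\end{proof}

\begin{lemma}\label{lem:M}
Let $Q\in\QPd$, $A\in\mathbb{R}^{3\times3}$ and $E\in\BQ$. Then $\CJ_QA\in\BQ$ and, for some $c=c(\delta)>0$,
\[
\CJ_QA:E=A:\CM_QE,\qquad\CJ_QE:E\ge c|E|^2,\qquad(M^{(4)}_Q:A):A\ge0 .
\]
\end{lemma}

\begin{proof}
By definition,
\[
\CM_QA:A'=\int_\BS\big(\mm\times(\mm\cdot A)\big)\cdot\big(\mm\times(\mm\cdot A')\big)f_Q\ud\mm .
\]
This form is symmetric and vanishes for $A'=\II$, which gives the first two claims. For $A=A'=E$ it vanishes only if every $\mm$ is an eigenvector of $E$, that is, if $E=0$. Compactness of $\QPd$ gives $c$. The last expression is the mean of $(A:\mm\mm)^2$.
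\end{proof}

\subsection{The linearized operator at a critical point}
The critical points were classified in \cite{FS,LZZ,ZWFW}, and the next proposition is \cite[Proposition 4.2]{LWZ}. The idea of testing the sign of $\phi''$ at the zeros of $\phi'$ is taken from \cite{ZWFW}.

\begin{proposition}\label{prop:H}
We have $S_2>0$ and $g(Q_0)=0$. The operator $\CH_\nn$ is symmetric, vanishes on $\QI$, and is positive definite on $\QO$.
\end{proposition}

\begin{proof}
Let $\eta$ be arbitrary at first. Integrating the derivatives of $z(1-z^2)e^{\eta z^2}$ and $z(1-z^2)^2e^{\eta z^2}$ over $[-1,1]$, we obtain
\begin{equation}\label{ibp}
S_2=\eta\phi,\qquad\tfrac14\BE[(1-z^2)^2]=\phi-\tfrac\eta2\BE[z^2(1-z^2)^2].
\end{equation}
In particular, the positive function $\phi$ tends to zero at $\pm\infty$. Put $q=z^2-z^4$ and differentiate the identity $\int_{-1}^1(q-\phi)e^{\eta z^2}\ud z=0$ twice. This gives $\phi'=\BE[(q-\phi)z^2]$ and, wherever $\phi'=0$,
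\[
\phi''=\BE[(q-\phi)z^4]=\BE[(q-\phi)(z^2-q)]=-\BE[(q-\phi)^2]<0 .
\]
So $\phi$ has exactly one critical point, its maximum. This point is positive because $\phi'(0)=\frac4{315}$. The largest root of $\alpha\phi=1$ lies to its right, and hence satisfies $\eta>0$ and $\phi'(\eta)<0$.

For $B=\eta(\nn\nn-\frac13\II)$, axial symmetry and \eqref{ibp} give
\[
\nabla\omega(B)=S_2(\nn\nn-\tfrac13\II)=\phi(\eta)B .
\]
At our root this says $B_{Q_0}=\alpha Q_0$. Differentiate the same identity in $\nn$ and in $\eta$. We find that $\nabla^2\omega(B)$ equals $\phi$ on $\QI$ and $\phi+\eta\phi'$ on the line spanned by $\nn\nn-\frac13\II$. The orthogonal complement of these two spaces is the plane $\{E\in\BQ:E\cdot\nn=0\}$. For a unit element $E$ of this plane, $E:\mm\mm=(1-z^2)\sin(2\varphi)/\sqrt2$, where $z=\mm\cdot\nn$ and $\varphi$ is a suitable azimuth. Its variance is $\frac14\BE[(1-z^2)^2]$, which is less than $\phi$ by \eqref{ibp}.

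Thus $\nabla^2\omega(B)$ equals $1/\alpha$ on $\QI$, and its eigenvalues on $\QO$ lie in $(0,1/\alpha)$. It remains to note that $\CH_\nn=(\nabla^2\omega(B))^{-1}-\alpha$.
\end{proof}

We shall not need a formula for $\CH_\nn$. The remaining facts follow from symmetry. When $\nn$ is a field of unit vectors and $a\in\{t,1,2,3\}$, define
\[
K_a=(\pa_a\nn)\nn-\nn(\pa_a\nn),\qquad\Gamma_aR=K_a\cdot R-R\cdot K_a,\qquad\Dc_a=\pa_a-\Gamma_a .
\]
The matrix $K_a$ is antisymmetric, so $\Gamma_a$ is a skew-adjoint operator on $\BQ$.

\begin{lemma}\label{lem:sym}
$(i)$ On $\BQ$, the operator $\CJ_\nn$ commutes with $\Pout$. It equals $\frac12S_2\zeta$ on $\QI$. In particular, $\zeta>0$ and $\gamma_1>0$.

$(ii)$ If $R\in\QI$, then $g''(Q_0)[R,R]\in\QO$.

$(iii)$ We have $\pa_a\CH_\nn=\Gamma_a\CH_\nn-\CH_\nn\Gamma_a$, and the same holds for $\Pout$. Equivalently, $\Dc_a$ commutes with $\CH_\nn$ and with $\Pout$.
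\end{lemma}

\begin{proof}
For $O\in O(3)$ let $\rho_OA=O\cdot A\cdot O^T$. A change of variables on $\BS$ shows that $g(\rho_OQ)=\rho_Og(Q)$ and $\CJ_{\rho_OQ}\,\rho_O=\rho_O\CJ_Q$.

For the reflection $O=\II-2\nn\nn$, the map $\rho_O$ fixes $Q_0$ and equals $\Pout-\Pin$ on $\BQ$. This gives the commutation in $(i)$. It also gives $\rho_Og''(Q_0)[R,R]=g''(Q_0)[-R,-R]$ for $R\in\QI$, which is $(ii)$. For such $R$ we have $Q_0:R=0$, so $M^{(4)}_{Q_0}:R=\nabla^2\omega(B_{Q_0})R=R/\alpha$. Hence
\[
\CJ_\nn R=\Big(\frac13+\frac{S_2}6-\frac1\alpha\Big)R=\frac{S_2\zeta}2R,
\]
and $\zeta>0$ by Lemma \ref{lem:M}.

Finally, $\CH_{O\nn}=\rho_O\CH_\nn\rho_O^{-1}$, and likewise for $\Pout$. Take $O=e^{\theta K_a}$ and differentiate at $\theta=0$. Since $K_a\cdot\nn=\pa_a\nn$, we obtain $(iii)$.
\end{proof}

\section{The linearized system and the local strong solution}

\subsection{The operators and the spaces}
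We work with triples $W=(R,\uu,\chi)$, where $R$ and $\chi$ take values in $\BQ$ and $\nabla\cdot\uu=0$. For $r\ge0$ and $\lambda\ge0$, let
\[
|W|_r=\|R\|_{H^{r+1}}+\|\uu\|_{H^r},\qquad|W|_{r,\lambda}=|W|_r+\lambda^{\frac12}\|\Pout R\|_{H^r}.
\]
These quantities involve only $(R,\uu)$, and initial data are prescribed only for $(R,\uu)$. Let $X^r$ be the space of triples with finite norm
\begin{align*}
\|W\|_{X^r}={}&\|R\|_{L^2H^{r+2}}+\|\pa_tR\|_{L^2H^r}+\|\uu\|_{L^2H^{r+1}}+\|\pa_t\uu\|_{L^2H^{r-1}}\\
&+\|\chi\|_{L^2H^r}+\sup_t|W(t)|_r ,
\end{align*}
and let $Y^r=L^2(H^r\times H^{r-1}_\sigma\times H^r)$. By Lemma \ref{lem:trace}, $(R,\uu)$ is continuous in $H^{r+1}\times H^r$, and $X^r$ is isomorphic to a Hilbert space. We write $X^r_\tau$ and $Y^r_\tau$ when the time interval is $[0,\tau]$.

For a field $\bar Q$ with values in $\QP$, define
\[
\CA_{\bar Q}W=\begin{pmatrix}
\pa_tR-2\CJ_{\bar Q}(\nabla\uu-2\chi)\\[2pt]
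\pa_t\uu-\nu\Delta\uu-\beta\,\BP\nabla\cdot\big(\frac12M^{(4)}_{\bar Q}:\nabla\uu+2\CM_{\bar Q}\chi\big)\\[2pt]
\chi-\CL R
\end{pmatrix}.
\]
For $U=(Q,\vv,\mu)$, put
\[
\CN(U)=\big(\vv\cdot\nabla Q,\ \BP\nabla\cdot(\vv\vv-\beta\sigma^d),\ 0\big),\qquad\Phi(U)=\CA_QU+\CN(U).
\]
With the notation $\iota E=(0,0,E)$, the system \eqref{Q-1}--\eqref{Q-3} becomes
\begin{equation}\label{system}
\Phi(U)=\ve^{-1}\iota g(Q).
\end{equation}
The map $\Phi$ does not depend on $\ve$.

\subsection{The uniform estimate}
All our existence statements will come from the linear problem
\begin{equation}\label{linear}
\CA_{\bar Q}W+\CK W-\lambda\,\iota\CH_\nn R=f,\qquad f=(f_1,f_2,f_3).
\end{equation}
Fix $T>0$ and $s\ge2$, and assume the following.
\begin{itemize}
\item[(H1)] The fields $\bar Q$ and $\nn$ are continuous, with values in $\QPd$ and $\BS$. They satisfy $\nabla\bar Q\in CH^s$ and $\nabla\nn,\pa_t\nn\in CH^{s+1}$.
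\item[(H2)] We have $\CK W=\CK(t)(R,\uu)$. For $0\le r\le s$, the $\CK(t)$ form a continuous family of bounded linear operators from $H^{r+1}\times H^r_\sigma$ to $H^r\times H^{r-1}_\sigma\times H^r$.
\end{itemize}

\begin{proposition}\label{prop:linear}
Let $0\le r\le s$, $\lambda\ge0$ and $0<\tau\le T$. For each $f\in Y^r_\tau$ and all initial data in $H^{r+1}\times H^r_\sigma$, the problem \eqref{linear} has a unique solution $W\in X^r_\tau$. It satisfies
\begin{equation}\label{estimate}
\|W\|_{X^r_\tau}+\sup_{t\le\tau}|W(t)|_{r,\lambda}\le C\big(|W(0)|_{r,\lambda}+\|f\|_{Y^r_\tau}\big),
\end{equation}
where $C$ is independent of $\lambda$ and $\tau$.
\end{proposition}

\begin{proof}
We first prove \eqref{estimate} for a given solution $W\in X^r_\tau$; this also gives uniqueness. In Steps 1 and 2 we take $\CK=0$.

\smallskip
{\bf Step 1. The case $r=0$.}
Replacing $\chi$ by $\chi-f_3$ changes $f$ by at most $C\|f_3\|_{L^2L^2}$ in $Y^0_\tau$. So we may assume that $f_3=0$, that is,
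\begin{equation}\label{chi}
\chi=\CL R+\lambda\CH_\nn R .
\end{equation}
By \eqref{symbol} and Proposition \ref{prop:H}, the energy
\[
\CE=\|\uu\|^2+\beta\|R\|^2+\beta\langle\CL R+\lambda\CH_\nn R,R\rangle
\]
is comparable to $|W|_{0,\lambda}^2$, uniformly in $\lambda$. Pair the first equation with $\beta\chi$ and the second with $\uu$. By Lemma \ref{lem:M}, the coupling terms $2\beta\langle\CJ_{\bar Q}\nabla\uu,\chi\rangle$ and $-2\beta\langle\CM_{\bar Q}\chi,\nabla\uu\rangle$ cancel, and the term with $M^{(4)}_{\bar Q}$ has a good sign. Therefore
\begin{align*}
\frac12\frac{d\CE}{dt}+\nu\|\nabla\uu\|^2+4\beta\langle\CJ_{\bar Q}\chi,\chi\rangle\le{}&\beta\langle f_1,\chi\rangle+\langle f_2,\uu\rangle+\beta\langle\pa_tR,R\rangle\\
&+\frac{\beta\lambda}2\langle(\pa_t\CH_\nn)R,R\rangle .
\end{align*}
Lemma \ref{lem:sym}$(iii)$ and \eqref{chi} remove $\lambda$ from the last term:
\[
\frac\lambda2\langle(\pa_t\CH_\nn)R,R\rangle=-\langle\lambda\CH_\nn R,\Gamma_tR\rangle=\langle\CL R-\chi,\Gamma_tR\rangle\le C\big(\|R\|_{H^1}^2+\|\chi\|\|R\|\big).
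\]
Here we integrated by parts once and used that $\Gamma_t$ is bounded in $W^{1,\infty}$. The first equation gives $\|\pa_tR\|\le C(\|\nabla\uu\|+\|\chi\|+\|f_1\|)$. By Young's inequality,
\[
\frac{d\CE}{dt}+c\big(\|\nabla\uu\|^2+\|\chi\|^2\big)\le C\big(\CE+\|f_1\|^2+\|f_2\|_{H^{-1}}^2\big).
\]
Gronwall's inequality now bounds $\sup|W|_{0,\lambda}$, $\|\uu\|_{L^2H^1}$ and $\|\chi\|_{L^2L^2}$. The equations then bound $\pa_tR$ and $\pa_t\uu$.

To bound $R$ in $L^2H^2$, pair \eqref{chi} with $-\Dc_i\Dc_iR$. Each $\Dc_i$ is skew-adjoint in $L^2$ and commutes with $\CH_\nn\ge0$. Hence
\[
-\langle\chi,\Dc_i\Dc_iR\rangle=\lambda\langle\CH_\nn\Dc_iR,\Dc_iR\rangle-\langle\CL R,\Dc_i\Dc_iR\rangle\ge c\|\Delta R\|^2-C\|R\|_{H^2}\|R\|_{H^1}.
\]
Thus $\|R\|_{H^2}\le C(\|\chi\|+\|R\|_{H^1})$, and \eqref{estimate} holds for $r=0$.

\smallskip
{\bf Step 2. Induction on $r$.}
Assume \eqref{estimate} for some $r<s$, and let $W\in X^{r+1}_\tau$. Let $\Dc_i$ act on triples by $\Dc_iW=(\Dc_iR,\pa_i\uu,\Dc_i\chi)$. By Lemma \ref{lem:sym}$(iii)$, the triple $\Dc_iW\in X^r_\tau$ solves \eqref{linear} with right side $\Dc_if+[\CA_{\bar Q},\Dc_i]W$. The commutator does not contain $\lambda$. It has the form
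\[
[\CA_{\bar Q},\Dc_i]W=\Big(b_1(\nabla\uu,\chi)-(\pa_t\Gamma_i)R,\ \ \BP\nabla\cdot b_2(\nabla\uu,\chi),\ \ \CL\Gamma_iR-\Gamma_i\CL R\Big).
\]
Here $b_1$ and $b_2$ are pointwise linear maps. Their coefficients are smooth functions of $\bar Q$ multiplied by components of $\pa_i\bar Q$ or of $K_i$. By (H1), these coefficients and $\pa_t\Gamma_i$ are bounded in $H^s$, and $\Gamma_i$ is bounded in $H^{s+1}$. Consequently
\[
\|[\CA_{\bar Q},\Dc_i]W\|_{Y^r_\tau}+\|\Dc_iW-\pa_iW\|_{X^r_\tau}\le C\|W\|_{X^r_\tau},\qquad\|\Dc_if\|_{Y^r_\tau}\le C\|f\|_{Y^{r+1}_\tau}.
\]
Since $\Dc_i$ commutes with $\Pout$, the quantities $|W|_{r+1,\lambda}$ and $|W|_{r,\lambda}+\sum_i|\Dc_iW|_{r,\lambda}$ are comparable, uniformly in $\lambda$. Applying the estimate of order $r$ to $W$ and then to each $\Dc_iW$, we obtain the estimate of order $r+1$.

\smallskip
{\bf Step 3. The term $\CK W$.}
Move $\CK W$ to the right side and use the estimate already proved on each interval $[0,t]$. By (H2), $\|\CK W\|_{Y^r_t}^2\le C\int_0^t|W|_r^2$. Gronwall's inequality for $|W(t)|_r^2$ gives \eqref{estimate} in general.

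\smallskip
{\bf Step 4. Existence.}
Fix $\lambda$. Denote the left side of \eqref{linear} by $\CT_1W$, and put
\[
\CT_0W=(\pa_tR+\chi,\ \pa_t\uu-\Delta\uu,\ \chi-\CL R),\qquad\CT_\theta=(1-\theta)\CT_0+\theta\CT_1 .
\]
In $\CT_\theta$ both coupling terms carry the factor $\theta$, so they still cancel. The coefficients $4\CJ_{\bar Q}$, $\nu$ and $\lambda$ become $4\theta\CJ_{\bar Q}+1-\theta$, $\theta\nu+1-\theta$ and $\theta\lambda$, and the viscous term with $M^{(4)}_{\bar Q}$ and the operator $\CK$ are multiplied by $\theta$. Hence Steps 1--3 give \eqref{estimate} for $\CT_\theta$, uniformly in $\theta\in[0,1]$. The problem $\CT_0W=f$ reduces to
\[
\pa_tR+\CL R=f_1-f_3,\qquad\pa_t\uu-\Delta\uu=f_2,
\]
which the Fourier transform solves in $X^r_\tau$, thanks to \eqref{symbol}. We conclude by applying the method of continuity (Lemma \ref{lem:continuity}) to the operators $W\mapsto(\CT_\theta W,R(0),\uu(0))$.
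\end{proof}

Letting $\lambda\to\infty$, we also solve the problem in which $R$ is constrained to lie in $\QI$.

\begin{corollary}\label{cor:constrained}
Let $f\in Y^s$, and let the initial data belong to $H^{s+1}\times H^s_\sigma$, with $\Pout R(0)=0$. Then there are $W\in X^s$ with these data and $\Lambda\in L^2H^s$ such that
\begin{equation}\label{constrained}
\CA_{\bar Q}W+\CK W=f+\iota\Lambda,\qquad\Pout R=0,\qquad\Pin\Lambda=0 .
\end{equation}
\end{corollary}

\begin{proof}
Let $W_\lambda$ solve \eqref{linear} with the given data. By \eqref{estimate}, $W_\lambda$ is bounded in $X^s$ and $\|\Pout R_\lambda\|_{CH^s}\le C\lambda^{-1/2}$. Let $W$ be a weak limit along a sequence $\lambda\to\infty$. It has the same data, and $\Pout R=0$. Each $\CA_{\bar Q}W_\lambda+\CK W_\lambda-f$ lies in the closed subspace $\{\iota\Lambda:\Pin\Lambda=0\}$ of $Y^s$. So does the weak limit.
\end{proof}

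\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}
In this subsection we use Proposition \ref{prop:linear} with $\lambda=0$, $\CK=0$ and a constant $\nn$. Constants may depend on $\ve$.

\smallskip
{\bf Existence.}
Write $Q=Q^*+R$ and $U=(Q^*,0,0)+W$. Then \eqref{system} reads
\[
\CA_{Q_I}W=F(W):=(\CA_{Q_I}-\CA_Q)W-\CN(U)+\ve^{-1}\iota g(Q).
\]
Let $C_0$ be the constant in \eqref{estimate} for $\bar Q=Q_I$ and $r=s$ on $[0,1]$. Put
\[
\varrho=C_0\big(1+\|Q_I-Q^*\|_{H^{s+1}}+\|\vv_I\|_{H^s}\big).
\]
For $T\le1$, let $\CB$ be the set of $W\in X^s_T$ with data $(Q_I-Q^*,\vv_I)$ and $\|W\|_{X^s_T}\le\varrho$. It is closed, and it contains the solution of $\CA_{Q_I}W=0$. For $W,W'\in\CB$, integration in time gives
\[
\|Q-Q_I\|_{CH^s}\le T^{\frac12}\varrho,\qquad\|Q-Q'\|_{CH^s}\le T^{\frac12}\|W-W'\|_{X^s_T}.
\]
In particular, $Q$ takes values in $\BQ_{phy,\delta/2}$ if $T$ is small. For $V\in X^s_T$ we have
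\[
\|(\CA_Q-\CA_{Q'})V\|_{Y^s_T}\le C\|Q-Q'\|_{CH^s}\|V\|_{X^s_T},
\]
and the same with $Q_I$ in place of $Q'$. At each time, the other two terms of $F$ are bounded Lipschitz functions of $(R,\uu)\in H^{s+1}\times H^s$, with values in $H^s\times H^{s-1}\times H^s$; recall that $g(Q^*)=0$. Hence, with $C$ depending on $\varrho$ and $\delta$ but not on $T$,
\[
\|F(W)\|_{Y^s_T}\le CT^{\frac12},\qquad\|F(W)-F(W')\|_{Y^s_T}\le CT^{\frac12}\|W-W'\|_{X^s_T}.
\]
For small $T$, the map that sends $W$ to the solution $W^+$ of $\CA_{Q_I}W^+=F(W)$ with the given data is a contraction of $\CB$. Its fixed point has all the stated properties.

\smallskip
{\bf Uniqueness.}
Let $U$ and $U'$ be any two strong solutions on $[0,T]$ with the same data. Their difference $W=U-U'$ belongs to $X^0$ and satisfies
\[
\CA_QW=(\CA_{Q'}-\CA_Q)U'+\CN(U')-\CN(U)+\ve^{-1}\iota\big(g(Q)-g(Q')\big).
\]
The fields $\vv,\vv',\nabla Q,\nabla Q'$ are bounded, and $\nabla\vv',\mu'$ are bounded in $L^3$. Since $\|R\|_{L^6}\le C\|R\|_{H^1}$, the right side is at most $C|W(t)|_0$ in $L^2\times H^{-1}\times L^2$. By \eqref{estimate} with $\bar Q=Q$ and $r=0$, we get $|W(t)|_0^2\le C\int_0^t|W|_0^2$. Thus $U=U'$. \qed

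\section{From the $Q$-tensor system to the Ericksen--Leslie system}

In this section $(\nn,\vv_0)$ and $Q_0$ are as in Theorem \ref{thm:limit}, and $\DD,\BOm,\NN$ are formed from $(\nn,\vv_0)$. Constants do not depend on $\ve$. We write $g''$ and $g'''$ for the derivatives of $g$ at $Q_0$.

To count derivatives we use, for $r\ge2$, the algebras
\[
\CC^r=\{a:\ \pa_t^ia\in CH^{r-2i}\text{ whenever }i\ge0\text{ and }r-2i\ge2\}.
\]
A space derivative maps $\CC^{r+1}$ to $\CC^r$, and $\pa_t$ maps $\CC^{r+2}$ to $\CC^r$. Equation \eqref{EL-n} means that
\begin{equation}\label{EL-n2}
\gamma_1\NN=(\II-\nn\nn)\cdot(\hh-\gamma_2\DD\cdot\nn).
\end{equation}
So $\pa_t\nn$ and the stresses are polynomials in $\nabla\nn,\nabla^2\nn,\vv_0,\nabla\vv_0$ without constant term, and their coefficients are smooth in $\nn$. Apply $\pa_t^i$ to these expressions and to the projection of \eqref{EL-v}. By induction on $i$ we get $\pa_t^{i+1}\nn\in CH^{k-1-2i}$ and $\pa_t^{i+1}\vv_0\in CH^{k-2-2i}$, as long as $k-1-2i\ge2$. Thus
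\begin{equation}\label{reg0}
\vv_0,\ \nabla\nn\in\CC^k,\qquad\pa_t\nn\in\CC^{k-1}.
\end{equation}
In particular, multiplication by a smooth function of $\nn$ preserves $\CC^r$ for $r\le k$. Also (H1) holds with $\bar Q=Q_0$ for $2\le s\le k-2$.

\subsection{The Hilbert expansion}\label{sec:hilbert}
Let $U_j=(Q_j,\vv_j,\mu_j)$ for $j=0,1,2$, let $U_3=(Q_3,0,0)$, and put $\widetilde U=\sum_{j=0}^3\ve^jU_j$. Insert $\widetilde U$ into \eqref{system}. The term of order $\ve^{-1}$ vanishes because $g(Q_0)=0$. The next three orders are
\begin{align}
\Phi(U_0)&=\iota\CH_\nn Q_1,\label{order0}\\
\Phi'(U_0)U_1&=\iota\big(\CH_\nn Q_2+\tfrac12g''[Q_1,Q_1]\big),\label{order1}\\
\Phi'(U_0)U_2+\tfrac12\Phi''(U_0)[U_1,U_1]&=\iota\big(\CH_\nn Q_3+g''[Q_1,Q_2]+\tfrac16g'''[Q_1,Q_1,Q_1]\big).\label{order2}
\end{align}
The third components say that $\mu_0,\mu_1,\mu_2$ are the first Taylor coefficients of $\CL\widetilde Q+\ve^{-1}g(\widetilde Q)$. Eliminating them gives the hierarchy of \cite[Section 5.1]{LWZ}.

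By a \emph{family of correctors} we mean fields $(Q_1,Q_2,Q_3,\vv_1,\vv_2)$ that solve \eqref{order0}--\eqref{order2} with these $\mu_j$, and that satisfy $Q_3\in\QO$ and
\[
(Q_1,\vv_1)\in C(H^9\times H^8_\sigma),\qquad(Q_2,\vv_2)\in C(H^6\times H^5_\sigma).
\]
This class includes the families of \cite[Proposition 5.2]{LWZ}.

Equation \eqref{order0} is the Ericksen--Leslie system. The computation of the coefficients is due to \cite{HLWZZ}. We need the following implication.

\begin{proposition}\label{prop:EL}
Equation \eqref{order0} holds if and only if
\begin{equation}\label{mu0}
\mu_0=\frac12\DD-\frac1{2\zeta}(\nn\NN+\NN\nn),\qquad\CH_\nn Q_1=\mu_0-\CL Q_0 .
\end{equation}
For this $\mu_0$, the field $\mu_0-\CL Q_0$ takes values in $\QO$. Hence \eqref{mu0} determines $\mu_0$ and $\Pout Q_1$, and both belong to $\CC^{k-1}$.
\end{proposition}

\begin{proof}
We have $\nabla\vv_0=\DD-\BOm$ and $2\CJ_\nn\BOm=Q_0\cdot\BOm-\BOm\cdot Q_0$. So the first component of \eqref{order0} is
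\begin{equation}\label{Jmu0}
2\CJ_\nn\mu_0=\CJ_\nn\DD-\tfrac12S_2(\nn\NN+\NN\nn).
\end{equation}
By Lemmas \ref{lem:M} and \ref{lem:sym}$(i)$, this is equivalent to the first formula in \eqref{mu0}. The third component of \eqref{order0} is the second formula.

Next, $|\nn|=1$ gives
\[
F_e(\nabla Q_0)=S_2^2\Big(L_1|\nabla\nn|^2+\frac{L_2}2\big((\nabla\cdot\nn)^2+\mathrm{tr}(\nabla\nn)^2+2|\nn\cdot\nabla\nn|^2\big)\Big).
\]
This equals $E_F$, because $|\nabla\nn|^2=\mathrm{tr}(\nabla\nn)^2+|\nabla\times\nn|^2$ and $|\nn\cdot\nabla\nn|=|\nn\times(\nabla\times\nn)|$. The equality holds for every unit vector field. By the chain rule, $\sigma^d=\sigma^E$ at $Q_0$, and $\hh\cdot\ww=-2S_2\,\CL Q_0:\nn\ww$ for all $\ww\perp\nn$. For such $\ww$, \eqref{EL-n2} gives
\[
2S_2(\mu_0-\CL Q_0):\nn\ww=(\hh-\gamma_1\NN-\gamma_2\DD\cdot\nn)\cdot\ww=0 .
\]
Thus $\mu_0-\CL Q_0\in\QO$. The last assertion follows from Proposition \ref{prop:H} and \eqref{reg0}.

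It remains to check the second component of \eqref{order0}. We have $2\CM_{Q_0}\mu_0=2\CJ_\nn\mu_0+Q_0\cdot\mu_0-\mu_0\cdot Q_0$. Together with \eqref{mu0} and \eqref{Jmu0}, this yields
\begin{equation}\label{stress}
\begin{aligned}
\tfrac12M^{(4)}_{Q_0}:\DD+2\CM_{Q_0}\mu_0={}&\tfrac13(1-S_2)\DD+S_2\,\nn\nn\cdot\DD-\tfrac12M^{(4)}_{Q_0}:\DD\\
&+\alpha_2\nn\NN+\alpha_3\NN\nn .
\end{aligned}
\end{equation}
The tensor $M^{(4)}_{Q_0}$ is fully symmetric and axially symmetric, so
\[
M^{(4)}_{Q_0}:\DD=c_1(\nn\nn:\DD)\nn\nn+c_2\big(2\nn\nn\cdot\DD+2\DD\cdot\nn\nn+(\nn\nn:\DD)\II\big)+2c_3\DD .
\]
Contracting $M^{(4)}_{Q_0}$ with $\II$ and with $\nn\nn\nn\nn$, we get
\[
c_1+7c_2=S_2,\qquad c_2+5c_3=\frac{1-S_2}3,\qquad c_1+6c_2+3c_3=\frac{8S_4}{35}+\frac{4S_2}7+\frac15 .
\]
Hence $c_1=S_4$, $c_2=\frac17(S_2-S_4)$ and $c_3=\frac1{35}S_4-\frac2{21}S_2+\frac1{15}$. By \eqref{coeff}, the right side of \eqref{stress} is $\sigma^L$ plus a multiple of $\II$. The second component of \eqref{order0} is therefore \eqref{EL-v}.
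\end{proof}

With $U_0$ now fixed, we can write
\begin{equation}\label{K0}
\Phi'(U_0)=\CA_{Q_0}+\CK_0,\qquad\CK_0W=\frac d{d\theta}\Big|_{\theta=0}\CA_{Q_0+\theta R}U_0+\CN'(U_0)W .
\end{equation}
The operator $\CK_0$ has the form $\CK_0W=(\ell_1,\BP\nabla\cdot\ell_2,0)$, where $\ell_1$ and $\ell_2$ are pointwise linear in $(R,\nabla R,\uu)$, with coefficients in $\CC^{k-1}$. So it satisfies (H2) for $2\le s\le k-2$.

\subsection{Existence of the correctors}

\begin{proposition}\label{prop:correctors}
For $j=1,2$, prescribe any initial values of $(\Pin Q_j,\vv_j)$ in $H^{k+1-3j}\times H^{k-3j}_\sigma$. There is a family of correctors with these initial values, and
\begin{equation}\label{reg}
Q_j\in\CC^{k+1-3j},\quad\vv_j\in\CC^{k-3j},\quad\mu_j\in\CC^{k-1-3j}\quad(j=1,2),\qquad Q_3\in\CC^{k-7}.
\end{equation}
Every family of correctors satisfies \eqref{reg} with $k=11$. In particular, it has $U_1,U_2,U_3\in X^2$.
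\end{proposition}

\begin{proof}
We treat $j=1$ and then $j=2$, with $s=k-3j\ge5$. At the start of step $j$, the field $Q_j^\perp=\Pout Q_j$ is known and belongs to $\CC^{s+2}$. For $j=1$ this is Proposition \ref{prop:EL}. Write
\[
U_j=V_j+W,\qquad V_j=(Q_j^\perp,0,0),\qquad W=(R,\uu,\chi),\qquad\Pout R=0 .
\]
Equations \eqref{order1} and \eqref{order2} both take the form
\begin{equation}\label{step}
\Phi'(U_0)W-\iota g''[G,R]=f+\iota\Lambda .
\end{equation}
For $j=1$,
\[
G=Q_1^\perp,\qquad\Lambda=\CH_\nn Q_2+\tfrac12g''[R,R],\qquad f=-\Phi'(U_0)V_1+\tfrac12\iota g''[Q_1^\perp,Q_1^\perp].
\]
For $j=2$ we have $G=Q_1$, $\Lambda=\CH_\nn Q_3$ and
\[
f=-\Phi'(U_0)V_2-\tfrac12\Phi''(U_0)[U_1,U_1]+\iota\big(g''[Q_1,Q_2^\perp]+\tfrac16g'''[Q_1,Q_1,Q_1]\big).
\]
In both cases $G\in\CC^{k-2}$ and $f\in\CC^s$ are known. Indeed, $\Phi'(U_0)V_j$ costs one time derivative or two space derivatives of $Q_j^\perp$, and the first step gives $\Phi''(U_0)[U_1,U_1]\in\CC^{k-5}$.

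By Proposition \ref{prop:H} and Lemma \ref{lem:sym}$(ii)$, the relation defining $\Lambda$ can be solved for $Q_{j+1}^\perp$ exactly when $\Pin\Lambda=0$. So step $j$ is the linear problem \eqref{constrained}, with $\bar Q=Q_0$ and $\CK W=\CK_0W-\iota g''[G,R]$. Corollary \ref{cor:constrained} provides a solution with
\begin{equation}\label{space-reg}
(R,\uu)\in C(H^{s+1}\times H^s).
\end{equation}

We now read off the regularity in time. Differentiating $\Pout R=0$ gives $\Pout\pa_tR=-(\pa_t\Pout)R$. Apply $\Pin$ to the third component of \eqref{step} and $\Pout$ to the first. By Lemma \ref{lem:sym}$(i)$,
\begin{align*}
\Pin\chi&=\Pin\big(\CL R+g''[G,R]+f_3\big),\\
4\CJ_\nn\Pout\chi&=\Pout\big(2\CJ_\nn\nabla\uu-\ell_1+f_1\big)+(\pa_t\Pout)R .
\end{align*}
Thus $\chi$ is a pointwise linear function of $R,\nabla R,\nabla^2R,\uu,\nabla\uu$ and $f$. Suppose that $\pa_t^l(R,\uu)\in C(H^{s+1-2l}\times H^{s-2l})$ for all $l\le i$, and that $s-1-2i\ge2$. Then $\pa_t^i\chi\in CH^{s-1-2i}$, and the first two components of \eqref{step} give the same hypothesis for $l=i+1$. Starting from \eqref{space-reg}, we obtain
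\[
R\in\CC^{s+1},\qquad\uu\in\CC^s,\qquad\chi\in\CC^{s-1}.
\]
The third component of \eqref{step} now gives $\Lambda\in\CC^{s-1}$, so $Q_{j+1}^\perp\in\CC^{s-1}$. For $j=1$ this is what the second step requires. For $j=2$ we set $Q_3=Q_3^\perp$, and \eqref{reg} follows.

The last paragraph used only the equations and \eqref{space-reg}. It therefore applies, with $k=11$, to every family of correctors. All components of $U_1,U_2,U_3$ then lie in $\CC^4$, so these triples belong to $X^2$.
\end{proof}

\subsection{The equation for the remainder}
We look for a solution of \eqref{system} in the form $U=\widetilde U+W$. Define
\begin{align*}
\CT^\ve W&=\Phi'(U_0)W-\iota g''[Q_1,R]-\ve^{-1}\iota\CH_\nn R,\\
F^\ve(W)&=\CT^\ve W-\Phi(\widetilde U+W)+\ve^{-1}\iota g(\widetilde Q+R).
\end{align*}
Then \eqref{system} is equivalent to
\begin{equation}\label{remainder}
\CT^\ve W=F^\ve(W).
\end{equation}
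By \eqref{K0}, $\CT^\ve$ is the operator in \eqref{linear} with $\bar Q=Q_0$, $\lambda=1/\ve$, and a $\CK$ that does not depend on $\ve$. So Proposition \ref{prop:linear} applies to it with $s=2$, uniformly in $\ve$.

\begin{lemma}\label{lem:F}
Let $\CB_\ve=\{W\in X^2:\|W\|_{X^2}\le\ve^2\}$. For small $\ve$ and all $W,W'\in\CB_\ve$,
\[
\|F^\ve(W)\|_{Y^2}\le C\ve^3,\qquad\|F^\ve(W)-F^\ve(W')\|_{Y^2}\le C\ve\|W-W'\|_{X^2}.
\]
\end{lemma}

\begin{proof}
Up to the bounded operator $\BP\nabla\cdot:H^2\to H^1$, each nonlinear term of $\Phi$ is of one of two kinds. Either it is quadratic in $(\vv,\nabla Q)\in CH^2$, or it is a smooth function of $Q$ multiplied by $(\nabla\vv,\mu)\in L^2H^2$. By Lemma \ref{lem:product}, the maps
\[
W\mapsto\Phi(U_0+W),\qquad W\mapsto\iota g(Q_0+R)
\]
are therefore smooth from a fixed small ball of $X^2$ into $Y^2$, and each of their derivatives is bounded there.

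Since $U_1,U_2,U_3\in X^2$, we may expand $\Phi(\widetilde U)$ to second order in $\ve$ and $g(\widetilde Q)$ to third order. By \eqref{order0}--\eqref{order2}, only the Taylor remainders survive in $F^\ve(0)$. Hence $\|F^\ve(0)\|_{Y^2}\le C\ve^3$. Next,
\[
(F^\ve)'(W)=\big(\Phi'(U_0)-\Phi'(\widetilde U+W)\big)+\ve^{-1}\iota\big(g'(\widetilde Q+R)-\CH_\nn-\ve g''[Q_1,\cdot\,]\big).
\]
For $W\in\CB_\ve$ we have $\widetilde U+W=U_0+\ve U_1+O(\ve^2)$ in $X^2$. By Taylor's formula, the first bracket is $O(\ve)$ and the second is $O(\ve^2)$ in operator norm. So $\|(F^\ve)'(W)\|_{X^2\to Y^2}\le C\ve$ on $\CB_\ve$, and both claims follow from the mean value inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Let $\ve\le1$, and put $I_r=|(Q^\ve_{I,R},\vv^\ve_{I,R})|_{r,1/\ve}$. By \eqref{data} and interpolation between $L^2$ and $H^3$, we have $\|\Pout Q^\ve_{I,R}\|_{H^r}\le CE_0\ve^{1-r/3}$ for $0\le r\le3$. Hence
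\[
I_1\le CE_0,\qquad I_2\le CE_0\ve^{-\frac16}.
\]
For $W\in\CB_\ve$, let $W^+\in X^2$ be the solution of $\CT^\ve W^+=F^\ve(W)$ on $[0,T]$ with data $\ve^3(Q^\ve_{I,R},\vv^\ve_{I,R})$. Proposition \ref{prop:linear} and Lemma \ref{lem:F} give
\begin{equation}\label{final}
\|W^+\|_{X^r}+\sup_{t\le T}|W^+(t)|_{r,1/\ve}\le C\ve^3(1+I_r),\qquad r=1,2.
\end{equation}
They also show that $W\mapsto W^+$ is Lipschitz in $X^2$ with constant $C\ve$. For $r=2$, the right side of \eqref{final} is at most $C(1+E_0)\ve^{17/6}$. So $W\mapsto W^+$ is a contraction of $\CB_\ve$ when $\ve<\ve_0$, for some $\ve_0>0$ depending on $E_0$.

Its fixed point $W$ solves \eqref{remainder}. The tensor $\widetilde Q+R$ is uniformly within $C\ve$ of $Q_0$, so it stays in a compact subset of $\QP$. Thus $\widetilde U+W$ is a strong solution on $[0,T]$ with the required data. It is unique by the argument in Section \ref{sec:local}, which applies to any two strong solutions.

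Set $(Q_R,\vv_R)=\ve^{-3}(R,\uu)$. Then \eqref{final} gives \eqref{bound-new}. Finally, $\CH_\nn=\Pout\CH_\nn\Pout$ is bounded and $\langle\CL Q,Q\rangle\le C\|\nabla Q\|^2$. Therefore
\[
\Ef(Q_R,\vv_R)\le C\Big(\|Q_R\|_{H^1}^2+\|\vv_R\|^2+\frac1\ve\|\Pout Q_R\|^2+\ve\|Q_R\|_{H^3}^2+\ve\|\vv_R\|_{H^2}^2\Big).
\]
The right side is bounded by \eqref{bound-new}. After enlarging $E_1$, we obtain \eqref{bound-old}. \qed

\section{Appendix}

\subsection{Products and compositions}
The field $Q_0$ need not differ from a constant by an $L^2$ function. For this reason we state the usual estimates in the spaces
\[
Z^s=\{a\in L^\infty:\ \nabla a\in H^{s-1}\},\qquad\|a\|_{Z^s}=\|a\|_{L^\infty}+\|\nabla a\|_{H^{s-1}},\qquad s\ge2 .
\]
By Sobolev's inequality, $H^s\subset Z^s$.

\begin{lemma}\label{lem:product}
Let $s\ge2$.

$(i)$ For $0\le r\le s$ we have $\|ab\|_{H^r}\le C\|a\|_{Z^s}\|b\|_{H^r}$.

$(ii)$ Let $F$ be smooth near a compact convex set $K$, and let $a\in Z^s$ take values in $K$. Then $\|F(a)\|_{Z^s}$ is bounded in terms of $F$, $K$ and $\|a\|_{Z^s}$.

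$(iii)$ If moreover $b\in H^s$ and $a+b$ takes values in $K$, then for each $l\ge0$,
\[
\Big\|F(a+b)-\sum_{i=0}^l\frac1{i!}F^{(i)}(a)[b,\dots,b]\Big\|_{H^s}\le C\|b\|_{H^s}^{l+1},
\]
where $C$ depends on $l$, $F$, $K$ and a bound for $\|a\|_{Z^s}+\|b\|_{H^s}$.
\end{lemma}

\begin{proof}
For $(i)$, consider $\nabla^ia\,\nabla^jb$ with $i+j\le r$. Use H\"older's inequality with exponents $(\infty,2)$ if $i=0$, with $(4,4)$ if $0<i<s$, and with $(2,\infty)$ if $i=s$. For $s=2$, part $(ii)$ follows from the chain rule and $H^1\subset L^4$. For larger $s$ it follows by induction from $(i)$ and $\nabla F(a)=F'(a)\nabla a$. For $(iii)$, apply $(i)$ and $(ii)$ to the integral form of Taylor's remainder.
\end{proof}

\subsection{Two standard facts}
The first is a case of the trace theorem in \cite[Chapter 1]{LM}; it also follows by truncating in frequency. The second is \cite[Theorem 5.2]{GT}.

\begin{lemma}\label{lem:trace}
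The space of $a\in L^2H^{r+1}$ with $\pa_ta\in L^2H^{r-1}$ embeds continuously in $CH^r$. If $S$ is a symmetric Fourier multiplier of order $2r$, then $\langle Sa,a\rangle$ is absolutely continuous in time for such $a$, with derivative $2\langle Sa,\pa_ta\rangle$.
\end{lemma}

\begin{lemma}\label{lem:continuity}
Let $T_0,T_1:X\to Y$ be bounded linear operators between Banach spaces. Suppose that $\|x\|_X\le C\|((1-\theta)T_0+\theta T_1)x\|_Y$ for all $x\in X$ and $\theta\in[0,1]$. If $T_0$ is onto, then so is $T_1$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{BM} J. M. Ball and A. Majumdar, {\it Nematic liquid crystals: from Maier--Saupe to a continuum theory}, Mol. Cryst. Liq. Cryst., 525 (2010), 1--11.

\bibitem{Caf} R. E. Caflisch, {\it The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math., 33 (1980), 651--666.

\bibitem{DG} P. G. de Gennes, {\it The Physics of Liquid Crystals}, Clarendon Press, Oxford, 1974.

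\bibitem{EZ} W. E and P. Zhang, {\it A molecular kinetic theory of inhomogeneous liquid crystal flow and the small Deborah number limit}, Methods Appl. Anal., 13 (2006), 181--198.

\bibitem{Er} J. L. Ericksen, {\it Conservation laws for liquid crystals}, Trans. Soc. Rheol., 5 (1961), 23--34.

\bibitem{FS} I. Fatkullin and V. Slastikov, {\it Critical points of the Onsager functional on a sphere}, Nonlinearity, 18 (2005), 2565--2580.

\bibitem{FHM} Z. Feng, M.-C. Hong and Y. Mei, {\it Existence and convergence of the Beris--Edwards system with general Landau--de Gennes energy}, Adv. Math., 482 (2025), 110570.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HLWZZ} J. Han, Y. Luo, W. Wang, P. Zhang and Z. Zhang, {\it From microscopic theory to macroscopic theory: a systematic study on modeling for liquid crystals}, Arch. Ration. Mech. Anal., 215 (2015), 741--809.

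\bibitem{Kato} T. Kato, {\it On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan, 5 (1950), 435--439.

\bibitem{KD} N. Kuzuu and M. Doi, {\it Constitutive equation for nematic liquid crystals under weak velocity gradient derived from a molecular kinetic equation}, J. Phys. Soc. Japan, 52 (1983), 3486--3494.

\bibitem{Les} F. M. Leslie, {\it Some constitutive equations for liquid crystals}, Arch. Ration. Mech. Anal., 28 (1968), 265--283.

\bibitem{LW} S. Li and W. Wang, {\it Rigorous justification of the uniaxial limit from Qian--Sheng's inertial $Q$-tensor theory to the Ericksen--Leslie theory}, arXiv:1910.00318.

\bibitem{LWZ} S. Li, W. Wang and P. Zhang, {\it Local well-posedness and small Deborah limit of a molecule-based $Q$-tensor system}, Discrete Contin. Dyn. Syst. Ser. B, 20 (2015); arXiv:1410.3286. Numbering refers to the arXiv version.

\bibitem{LX} S. Li and J. Xu, {\it Rigorous biaxial limit of a molecular-theory-based two-tensor hydrodynamics}, arXiv:2206.10154.

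\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, Berlin, 1972.

\bibitem{LZZ} H. Liu, H. Zhang and P. Zhang, {\it Axial symmetry and classification of stationary solutions of Doi--Onsager equation on the sphere with Maier--Saupe potential}, Commun. Math. Sci., 3 (2005), 201--218.

\bibitem{LiuW} Y. Liu and W. Wang, {\it The small Deborah number limit of the Doi--Onsager equation without hydrodynamics}, arXiv:1707.05962.

\bibitem{Temam} R. Temam, {\it Une m\'ethode d'approximation de la solution des \'equations de Navier--Stokes}, Bull. Soc. Math. France, 96 (1968), 115--152.

\bibitem{WZZ1} W. Wang, P. Zhang and Z. Zhang, {\it The small Deborah number limit of the Doi--Onsager equation to the Ericksen--Leslie equation}, Comm. Pure Appl. Math., 68 (2015), 1326--1398.

\bibitem{WZZ2} W. Wang, P. Zhang and Z. Zhang, {\it Rigorous derivation from Landau--de Gennes theory to Ericksen--Leslie theory}, SIAM J. Math. Anal., 47 (2015), 127--158.

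\bibitem{XZ} Z. Xin and X. Zhang, {\it From the Landau--de Gennes theory to the Ericksen--Leslie theory in dimension two}, arXiv:2105.10652.

\bibitem{ZWFW} H. Zhou, H. Wang, M. G. Forest and Q. Wang, {\it A new proof on axisymmetric equilibria of a three-dimensional Smoluchowski equation}, Nonlinearity, 18 (2005), 2815--2825.

\end{thebibliography}
\end{document}
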